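\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\title[The Sato--Tate law for Goldbach partitions]{A large sieve inequality for shifted primes and the Sato--Tate law for Goldbach partitions}
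\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic newform without complex multiplication. We prove that the Hecke angles of $f$ at the primes $p$ for which $N-p$ is prime become equidistributed for the Sato--Tate measure, as $N\to\infty$ through the even integers outside a set with $O(X^{3/5}(\log X)^{13})$ elements up to $X$. In particular, Goldbach's problem has a power-saving exceptional set when one summand is confined to an arbitrary Sato--Tate interval, and the exponent does not depend on the interval. The exponent $3/5$ also holds when one summand is weighted by the Hecke eigenvalues of any cusp form on $\mathrm{GL}_d$, or lies in any set of primes with the Siegel--Walfisz property. These results follow from an inequality for the correlations of an arbitrary sequence with an arbitrary set of translates of the primes. We use the recently proved zero-free half-plane for Dirichlet $L$-functions, but need no such half-plane in higher degree.
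\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $r(N)$ be the number of ordered pairs of primes with sum $N$. Hardy and Littlewood conjectured that for even $N$,
\begin{equation}
\label{eqn:HL}
r(N)\sim\fS(N)\frac{N}{(\log N)^2},\qquad
\fS(N)=\prod_{p\mid N}\Big(1+\frac{1}{p-1}\Big)\prod_{p\nmid N}\Big(1-\frac{1}{(p-1)^2}\Big).
\end{equation}
Under the generalized Riemann hypothesis, they showed \cite{HL} that $r(N)>0$ for all but $O(X^{1/2+\varepsilon})$ even $N\leq X$. Chudakov, Estermann, and van der Corput used Vinogradov's method to prove \eqref{eqn:HL} unconditionally with $O(X(\log X)^{-A})$ exceptions. Saving a power of $X$ is harder, since the major arcs must then have denominators as large as a power of $X$. Montgomery and Vaughan \cite{MV75} handled such arcs with Gallagher's log-free zero density estimate \cite{Gallagher}, and proved that $r(N)>0$ with $O(X^{1-\delta})$ exceptions for some $\delta>0$. Pintz \cite{Pintz} later obtained the exponent $0.72$.

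We study the same problem when a summand is subject to a non-abelian condition. Throughout, a {\bf newform} is a holomorphic cuspidal newform of even weight at least $2$, with trivial character and without complex multiplication. If $f$ is a newform, we write its normalized Hecke eigenvalues as $\lambda_f(p)=2\cos\theta_f(p)$ with $\theta_f(p)\in[0,\pi]$. By the Sato--Tate law \cite{BGHT}, these angles are equidistributed for
\[
d\ST=\frac{2}{\pi}\sin^2\theta\,d\theta.
\]
One expects the law to persist when $p$ is restricted to the primes for which $N-p$ is prime. The question is how small the set of exceptional $N$ can be made.

Fouvry and Ganguly \cite{FG} bounded exponential sums over primes weighted by $\lambda_f(p)$ and applied their bound to additive problems. To detect a short interval $I\subseteq[0,\pi]$, however, one needs the symmetric powers $\mathrm{Sym}^mf$ with $m$ as large as about $1/|I|$. These are automorphic by work of Newton and Thorne \cite{NT}, and their Dirichlet twists satisfy a log-free zero density estimate due to Lemke Oliver and Thorner \cite{LOT}. The level of distribution that results tends to zero with $1/m$. A small level suffices for some purposes, such as bounded gaps between Sato--Tate primes \cite{GKPPS}. In the method of Montgomery and Vaughan, it limits the size of the major arcs, so that any saving $\delta$ would tend to zero with $|I|$.

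We remove this dependence by showing that the restricted summand need only be understood modulo integers with very small prime factors. Let $\Lambda$ be the von Mangoldt function. For $w\geq2$, put
\[
W=\prod_{p\leq w}p,\qquad \Lambda_w(n)=\frac{W}{\varphi(W)}\mathbf{1}_{(n,W)=1}.
\]
This is the Cram\'er--Granville model for the primes. Our first theorem says that no sequence can distinguish $\Lambda$ from $\Lambda_w$ at many shifts.

\begin{theorem}
\label{thm:sieve}
Let $X\geq3$ and $2\leq w\leq\exp((\log X)^{1/3})$. For every finite set $\cE\subset\Z$ and every $a\in\ell^2(\Z)$,
\[
\sum_{N\in\cE}\Big|\sum_{n\leq X}(\Lambda(n)-\Lambda_w(n))a(N-n)\Big|
\ll\|a\|_2\Big(|\cE|^{1/2}X^{4/5}(\log X)^4+|\cE|\Big(\frac{X}{w}\Big)^{1/2}\log X\Big).
\]
The implied constant is absolute.
\end{theorem}

\begin{remarks}
1. The proof uses the theorem, from the 2026 preprint \cite{OpenAI}, that Dirichlet $L$-functions have no zeros in $\re(s)>7/8$. All of our results depend on it, although any fixed half-plane $\re(s)>\Theta$ with $\Theta<1$ would serve.

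2. The argument combines the duality method of Hal\'asz and Montgomery \cite{Montgomery} with the approximation of $\Lambda$ by Ramanujan sums used by Heath-Brown \cite{HB}. The treatment of the major arcs descends from \cite{MV75,Pintz}. For the unrestricted Goldbach problem, the exponent $3/5$ is already the natural limit of Pintz's method, and we claim no improvement there. What matters here is that $a$ is arbitrary.
\end{remarks}

Our main application is the following.

\begin{theorem}
\label{thm:ST}
Let $f$ be a newform. There is a set $\cE_f$ with $|\cE_f\cap[1,X]|\ll X^{3/5}(\log X)^{13}$ such that as $N\to\infty$ through the even integers outside $\cE_f$,
\[
\#\{(p,p')\colon p+p'=N,\ \theta_f(p)\in I\}=(\ST(I)+o(1))\,\fS(N)\frac{N}{(\log N)^2},
\]
uniformly over all intervals $I\subseteq[0,\pi]$.
\end{theorem}

We know of no earlier power-saving exceptional set for arbitrary $I$, even for the existence of a single representation. Theorem \ref{thm:ST} also gives results with two restricted summands.

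\begin{corollary}
\label{cor:two}
Let $f_1,f_2$ be newforms, and let $I_1,I_2\subseteq[0,\pi]$ be intervals of positive length.
\begin{enumerate}
\item If $\ST(I_1)+\ST(I_2)>1$, then all but $O(X^{3/5}(\log X)^{13})$ even $N\leq X$ can be written as $p_1+p_2$ with $\theta_{f_1}(p_1)\in I_1$ and $\theta_{f_2}(p_2)\in I_2$.
\item Every sufficiently large odd $N$ can be written as $p_1+p_2+p_3$ with $\theta_{f_1}(p_1)\in I_1$, $\theta_{f_2}(p_2)\in I_2$, and $p_2\leq N^{3/5}(\log N)^{15}$.
\end{enumerate}
\end{corollary}

\begin{remark}
We cannot remove the condition on the measures in part 1. The same threshold occurs in the density theorem of Alsetri and Shao \cite{AS}, whose exceptional set has size $o(X)$. To treat two arbitrary intervals by the circle method, one would need cancellation in additive twists of all the symmetric powers over primes, and this remains open.
\end{remark}

We deduce Theorem \ref{thm:ST} from two further results. The first applies to all cusp forms and assumes nothing towards the Ramanujan conjecture.

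\begin{theorem}
\label{thm:GLd}
Let $d\geq2$, let $\pi$ be a cuspidal automorphic representation of $\mathrm{GL}_d(\mathbb{A}_\Q)$ with unitary central character, and let $A\geq1$. There is a set $\cE$ with $|\cE\cap[1,X]|\ll_{\pi,A}X^{3/5}(\log X)^{2A+10}$ such that for all $N\geq2$ outside $\cE$,
\[
\sum_{p+p'=N}\lambda_\pi(p)\log p\log p'\ll_{\pi,A}\frac{N}{(\log N)^A}.
\]
\end{theorem}

The second involves no automorphic forms. A set $\cP$ of primes is a {\bf Siegel--Walfisz set of density} $\delta$ if for every $A>0$,
\begin{equation}
\label{eqn:SW}
\sum_{\substack{p\leq x,\ p\in\cP\\ p\equiv b\ (\mathrm{mod}\ q)}}\log p=\frac{\delta x}{\varphi(q)}+O_{\cP,A}\Big(\frac{x}{(\log x)^A}\Big)
\end{equation}
uniformly for $x\geq2$ and coprime $b,q$. The set of all primes is an example, with $\delta=1$.

\begin{theorem}
\label{thm:SW}
Let $\cP$ be a Siegel--Walfisz set of density $\delta$. There is a set $\cE$ with $|\cE\cap[1,X]|\ll X^{3/5}(\log X)^{12}$ such that as $N\to\infty$ through the even integers outside $\cE$,
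\[
\#\{(p,p')\colon p+p'=N,\ p\in\cP\}=(\delta+o(1))\,\fS(N)\frac{N}{(\log N)^2}.
\]
\end{theorem}

\begin{remark}
Equidistribution to each fixed modulus cannot replace \eqref{eqn:SW}. Let $X_k=\exp(3^k)$, and let $W_k\leq4^k$ be the product of the odd primes up to $k$. For each $k\geq3$, delete the primes $p\in(X_k^{1/2},X_k]$ with $(p-2,W_k)=1$. By the Siegel--Walfisz theorem, the remaining set $\cP$ has density $1$ in the primes. If $N\in(X_k/2,X_k]$ and $N\equiv2\pmod{2W_k}$, then at most $X_k^{1/2}+k$ of the primes $p\in\cP$ make $N-p$ prime. There are $\gg X_k(\log X_k)^{-2}$ such $N$.
\end{remark}

In Section \ref{sec:prelim}, we fix notation, state the results that we quote, and prove two lemmas. Section \ref{sec:sieve} contains the proof of Theorem \ref{thm:sieve}. The applications are proved in Section \ref{sec:applications}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Definitions and notation}

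The letters $p,p',\ell$ denote primes, and $\omega(n)$ is the number of distinct prime factors of $n$. We write $\cL=\log X$ and $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. For a finitely supported function $g$ on $\Z$, put $\widehat{g}(\alpha)=\sum_ng(n)e(n\alpha)$. A star restricts a sum to reduced residues or to primitive characters. Nontrivial zeros are written $\rho=\beta+i\gamma$ and counted with multiplicity. The Ramanujan sum
\[
c_q(n)=\sumstar_{b\bmod q}e(bn/q)=\sum_{k\mid(q,n)}k\,\mu(q/k)
\]
is multiplicative in $q$. We have $c_p(n)=p-1$ if $p\mid n$, and $c_p(n)=-1$ otherwise. Hence
\begin{equation}
\label{eqn:model}
\Lambda_w(n)=\prod_{p\leq w}\Big(1-\frac{c_p(n)}{p-1}\Big)=\sum_{q\mid W}\frac{\mu(q)}{\varphi(q)}c_q(n).
\end{equation}

Let $\pi$ be as in Theorem \ref{thm:GLd}, with conductor $q_\pi$, and let $\chi$ be a primitive character modulo $r$. We use the following standard facts; see \cite[Chapter 5]{IK}. The function $L(s,\pi\otimes\chi)$ is entire, its conductor is at most $q_\pi r^d$, and its gamma factor depends only on $\pi$ and $\chi(-1)$. Its trivial zeros lie in $\re(s)<1/2$. Write
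\[
-\frac{L'}{L}(s,\pi\otimes\chi)=\sum_{n\geq1}\frac{\Lambda_{\pi\otimes\chi}(n)}{n^s},\qquad
\psi(x,\pi\otimes\chi)=\sum_{n\leq x}\Lambda_{\pi\otimes\chi}(n).
\]
Then $\Lambda_\pi(p)=\lambda_\pi(p)\log p$, and the Jacquet--Shalika bound gives $|\Lambda_{\pi\otimes\chi}(n)|\leq d\,n^{1/2}\Lambda(n)$. If $(n,q_\pi)=1$, then $\Lambda_{\pi\otimes\chi}(n)=\Lambda_\pi(n)\chi(n)$ and $|\Lambda_\pi(n)|^2=\Lambda(n)\Lambda_{\pi\times\tilde\pi}(n)$. Since $L(s,\pi\times\tilde\pi)$ has a simple pole at $s=1$, it follows that, uniformly in $\chi$,
\begin{equation}
\label{eqn:RS}
\sum_{n\leq x}|\Lambda_{\pi\otimes\chi}(n)|^2\ll_\pi x(\log x)^2.
\end{equation}

\subsection{Results from the literature}

Let $N_\chi(\sigma,T)$ be the number of zeros of $L(s,\chi)$ with $\beta\geq\sigma$ and $|\gamma|\leq T$, and define $N_{\pi\otimes\chi}(\sigma,T)$ in the same way.

\begin{lemma}
\label{lem:dirichlet}
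\begin{enumerate}
\item No Dirichlet $L$-function vanishes in $\re(s)>7/8$.
\item If $Q,T\geq1$, $\frac12\leq\sigma\leq1$, and $\varepsilon>0$, then
\[
\sum_{r\leq Q}\ \sumstar_{\chi\bmod r}N_\chi(\sigma,T)\ll_\varepsilon(Q^2T)^{\frac{12}{5}(1-\sigma)+\varepsilon}.
\]
\end{enumerate}
\end{lemma}

Part 1 is proved in \cite{OpenAI}; see also \cite{Liu}. Part 2 is Huxley's density theorem \cite{Huxley}.

\begin{lemma}
\label{lem:automorphic}
Let $\pi$ be as in Theorem \ref{thm:GLd}.
\begin{enumerate}
\item There is a constant $c=c(d)>0$ such that for $T\geq1$ and $\frac12\leq\sigma\leq1$,
\[
\sum_{r\leq T}\ \sumstar_{\chi\bmod r}N_{\pi\otimes\chi}(\sigma,T)\ll_\pi T^{c(1-\sigma)}.
\]
\item If $A>0$ and $\chi$ is primitive of conductor at most $(\log x)^A$, then
\[
\psi(x,\pi\otimes\chi)\ll_{\pi,A}x(\log x)^{-A}.
\]
\end{enumerate}
\end{lemma}

Part 1 is \cite[Corollary 1.4]{LOT}; see \cite{TZ} for general families. Part 2 is the Siegel--Walfisz theorem for $\pi$ \cite{JLTW,HT}, and its implied constant is ineffective.

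We also need four classical estimates. The first is Vinogradov's bound \cite[Chapter 25]{Davenport}: if $(b,q)=1$ and $|\alpha-b/q|\leq q^{-2}$, then
\begin{equation}
\label{eqn:vinogradov}
\sum_{n\leq X}\Lambda(n)e(n\alpha)\ll(Xq^{-1/2}+X^{4/5}+X^{1/2}q^{1/2})\cL^4.
\end{equation}
The second is Gallagher's lemma \cite[Lemma 1]{Gallagher}: for finitely supported $g$ and $H>0$,
\begin{equation}
\label{eqn:gallagher}
\int_{|t|\leq1/(2H)}|\widehat g(t)|^2dt\ll\frac{1}{H^2}\int_\R\Big|\sum_{x<n\leq x+H}g(n)\Big|^2dx.
\end{equation}
The third is the explicit formula \cite[Theorems 12.5 and 12.10]{MV07}. Let $\chi$ be primitive of conductor at most $X$, and let $\delta_\chi$ be $1$ if $\chi$ is trivial and $0$ otherwise. For $2\leq y_1\leq y_2\leq X$,
\begin{equation}
\label{eqn:explicit}
\sum_{y_1<n\leq y_2}(\Lambda(n)\chi(n)-\delta_\chi)=-\sum_{|\gamma|\leq X}\int_{y_1}^{y_2}u^{\rho-1}du+O(\cL^2).
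\end{equation}
Any unit interval contains $O(\cL)$ of the ordinates in this sum.

The fourth is the fundamental lemma of the sieve \cite[Chapter 6]{FI}. Let $(u_n)$ be a finitely supported nonnegative sequence, and let $Y\geq0$. For $k\mid W$, write $\sum_{k\mid n}u_n=\nu(k)Y+e_k$, where $\nu$ is multiplicative and $0\leq\nu(\ell)\leq\min\{\frac12,\frac{1}{\ell-1}\}$. If $s$ exceeds an absolute constant, then
\begin{equation}
\label{eqn:fundamental}
\sum_{(n,W)=1}u_n=(1+O(e^{-s}))\,Y\prod_{\ell\leq w}(1-\nu(\ell))+O\Big(\sum_{k\mid W,\ k\leq w^{2s}}|e_k|\Big),
\end{equation}
with absolute implied constants.

\subsection{Preliminary lemmas}

For a zero $\rho$, put $m(\rho)=\max\{1,X^{2\beta-1}\}$.

\begin{lemma}
\label{lem:meansquare}
Let $\chi$ be primitive of conductor at most $X$, and let $\cZ$ be a collection of nontrivial zeros of $L(s,\chi)$ with $|\gamma|\leq X$. If $|z_\rho|\leq1$ for all $\rho\in\cZ$, then
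\[
\int_2^X\Big|\sum_{\rho\in\cZ}z_\rho u^{\rho-1}\Big|^2du\ll\cL^2\sum_{\rho\in\cZ}m(\rho).
\]
\end{lemma}

\begin{proof}
Expand the square. For $\rho,\rho'\in\cZ$, we have
\[
\int_2^Xu^{\rho+\overline{\rho'}-2}du\ll\max\{1,X^{\beta+\beta'-1}\}\min\{\cL,|\gamma-\gamma'|^{-1}\}.
\]
The maximum is at most $m(\rho)+m(\rho')$. For fixed $\rho$, the sum of the minimum over $\rho'$ is $O(\cL^2)$.
\end{proof}

The next lemma gives $\pi$ a positive level of distribution. Results of this type appear in \cite{JLTW}. We include a proof, since any level will do and we want all $\pi$.

\begin{lemma}
\label{lem:level}
Let $\pi$ be as in Theorem \ref{thm:GLd}. There is a constant $\kappa=\kappa(d)>0$ such that for all $A>0$,
\[
\sum_{q\leq x^\kappa}\max_{b\bmod q}\Big|\sum_{\substack{p\leq x\\ p\equiv b\ (\mathrm{mod}\ q)}}\lambda_\pi(p)\log p\Big|\ll_{\pi,A}\frac{x}{(\log x)^A}.
\]
\end{lemma}

\begin{proof}
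Implied constants may depend on $\pi$ and $A$, and we may assume that $x$ is large. Put $D=x^{2\kappa}$, $\Delta=D^{-4}$, and $T=D^5$. Choose $\kappa$ so small that $D^{20}\leq x$ and $T^c\leq x^{1/2}$, with $c$ as in Lemma \ref{lem:automorphic}.

Let $0\leq\phi\leq1$ be smooth, supported on $[\frac12,1]$, and equal to $1$ on $[\frac12+\Delta,1-\Delta]$, with $\phi'''\ll\Delta^{-3}$. Its Mellin transform is entire and satisfies $\widetilde\phi(s)\ll\min\{1,\Delta^{-2}|s|^{-3}\}$ for $|\re(s)|\leq2$. Let $\chi$ be primitive modulo $r\leq D$. By \eqref{eqn:RS} and the Cauchy--Schwarz inequality,
\[
\sum_{x/2<n\leq x}\Lambda_{\pi\otimes\chi}(n)=-\frac{1}{2\pi i}\int_{(2)}\frac{L'}{L}(s,\pi\otimes\chi)\widetilde\phi(s)x^sds+O(xD^{-2}\log x).
\]
Choose $\sigma_0\in[-2,-1]$, depending only on $\pi$, so that no twist of $\pi$ has a trivial zero with real part $\sigma_0$. On this line, the functional equation shows that the logarithmic derivative is $O(\log(r(|s|+2)))$. Move the contour there. The new integral is $O(x^{-1}\Delta^{-2}\log x)$, the trivial zeros contribute $O(x^{1/2})$, and the zeros with $|\gamma|>T$ contribute $O(x\Delta^{-2}T^{-2}\log x)$. Therefore
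\[
\sum_{x/2<n\leq x}\Lambda_{\pi\otimes\chi}(n)\ll\sum_{|\gamma|\leq T}x^\beta+xD^{-2}\log x.
\]
By part 1 of Lemma \ref{lem:automorphic},
\[
\sum_{r\leq D}\ \sumstar_{\chi\bmod r}\ \sum_{|\gamma|\leq T}x^\beta\ll x^{1/2}D^2T\log x+\log x\int_{1/2}^1x^\sigma T^{c(1-\sigma)}d\sigma\ll x.
\]
Apply these bounds with $x$ replaced by each $2^{-j}x\geq x^{1/2}$, and use \eqref{eqn:RS} for the remaining terms. This gives
\begin{equation}
\label{eqn:allchars}
\sum_{r\leq x^\kappa}\ \sumstar_{\chi\bmod r}|\psi(x,\pi\otimes\chi)|\ll x\log x.
\end{equation}

A non-reduced class modulo $q$ contains at most one prime, and its contribution is negligible. We detect the reduced classes by characters and pass to the primitive characters that induce them. By \eqref{eqn:RS}, higher prime powers and primes dividing $qq_\pi$ change each character sum by $O(x^{3/4}\log x)$. The sum in the lemma is thus
\[
\ll\log x\sum_{r\leq x^\kappa}\frac{1}{\varphi(r)}\ \sumstar_{\chi\bmod r}|\psi(x,\pi\otimes\chi)|+x^{3/4+\kappa}\log x.
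\]
If $r>(\log x)^{A+3}$, then $1/\varphi(r)\ll(\log x)^{-A-2}$, and we use \eqref{eqn:allchars}. For the other $r$, we use part 2 of Lemma \ref{lem:automorphic} with $2A+4$ in place of $A$.
\end{proof}

\section{The large sieve inequality}
\label{sec:sieve}

We may assume that $X$ is large. Put $P=X^{2/5}$ and
\[
\Lambda^\sharp(n)=\sum_{q\leq P}\frac{\mu(q)}{\varphi(q)}c_q(n),\qquad
S(\alpha)=\sum_{n\leq X}\Lambda(n)e(n\alpha),\qquad
S^\sharp(\alpha)=\sum_{n\leq X}\Lambda^\sharp(n)e(n\alpha).
\]
Let $\fM\subset\R/\Z$ be the union of the arcs $\|\alpha-b/q\|\leq P/(qX)$ with $q\leq P$ and $(b,q)=1$. These arcs are disjoint, and their total measure is at most $2P^2/X$.

We pass from $\Lambda$ to $\Lambda_w$ by way of $\Lambda^\sharp$. The first step is supplied by the following proposition, which is proved in Sections \ref{sec:farey} and \ref{sec:major}.

\begin{proposition}
\label{prop:arcs}
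We have
\[
\sup_{\alpha\notin\fM}|S(\alpha)-S^\sharp(\alpha)|\ll X^{4/5}\cL^4
\qquad\text{and}\qquad
\int_\fM|S(\alpha)-S^\sharp(\alpha)|^2d\alpha\ll X^{1-1/200}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:sieve}}

Let $g=(\Lambda-\Lambda_w)\mathbf{1}_{[1,X]}$ and $E=|\cE|$. Choose $\xi(N)$ of modulus $1$ for $N\in\cE$, and zero elsewhere, so that the left side of the theorem equals
\[
\sum_{m\in\Z}a(m)\sum_N\xi(N)g(N-m).
\]
For a real, finitely supported function $v$, define a seminorm by
\[
\|v\|_\xi^2=\sum_{m\in\Z}\Big|\sum_N\xi(N)v(N-m)\Big|^2.
\]
By the Cauchy--Schwarz inequality, it suffices to prove that
\begin{equation}
\label{eqn:goal}
\|g\|_\xi^2\ll EX^{8/5}\cL^8+E^2X\cL^2/w.
\end{equation}
Writing $C_v(h)=\sum_nv(n+h)v(n)$, we have
\begin{equation}
\label{eqn:seminorm}
\|v\|_\xi^2=\int_0^1|\widehat v(\alpha)|^2|\widehat\xi(-\alpha)|^2d\alpha=\sum_{N,N'}\xi(N)\overline{\xi(N')}C_v(N-N').
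\end{equation}
By \eqref{eqn:model}, $g=g_1+g_2-g_3$, where each $g_j$ vanishes outside $[1,X]$ and is given there by
\[
g_1=\Lambda-\Lambda^\sharp,\qquad
g_2=\sum_{\substack{q\leq P\\ q\nmid W}}\frac{\mu(q)}{\varphi(q)}c_q,\qquad
g_3=\sum_{\substack{q>P\\ q\mid W}}\frac{\mu(q)}{\varphi(q)}c_q.
\]

For $g_1$, we use the integral in \eqref{eqn:seminorm}. Since $|\widehat\xi|\leq E$ and $\int_0^1|\widehat\xi|^2=E$, Proposition \ref{prop:arcs} gives
\begin{equation}
\label{eqn:g1}
\|g_1\|_\xi^2\ll EX^{8/5}\cL^8+E^2X^{1-1/200}.
\end{equation}

The function $g_2$ is not small in mean square, but any two distinct translates of it are nearly orthogonal. To see this, let $J$ be the set of integers $n$ with $n,n+h\in[1,X]$. The mean value of $c_q(n+h)c_{q'}(n)$ over a period is $c_q(h)$ if $q=q'$, and is zero otherwise. For any $k$ and $k'$, the conditions $k\mid n+h$ and $k'\mid n$ define at most one residue class, so the number of their solutions in $J$ differs from its expected value by $O(1)$. Expanding both Ramanujan sums over divisors, we obtain
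\[
\sum_{n\in J}c_q(n+h)c_{q'}(n)=\mathbf{1}_{q=q'}|J|c_q(h)+O(\sigma_1(q)\sigma_1(q')),
\]
where $\sigma_1(q)=\sum_{k\mid q}k$. Since $\sum_{q\leq P}\sigma_1(q)/\varphi(q)\ll P$, it follows that
\[
C_{g_2}(h)\ll X\sum_{\substack{q\leq P\\ q\nmid W}}\frac{\mu(q)^2|c_q(h)|}{\varphi(q)^2}+P^2.
\]
In particular, $C_{g_2}(0)\ll X\cL$. Now let $0<|h|\leq X$. A squarefree $q$ that does not divide $W$ has a prime factor greater than $w$, so the last sum is at most
\[
\sum_{p>w}\frac{|c_p(h)|}{(p-1)^2}\prod_{\ell}\Big(1+\frac{|c_\ell(h)|}{(\ell-1)^2}\Big)
\ll\frac{1+\omega(|h|)}{w}\cdot\frac{|h|}{\varphi(|h|)}\ll\frac{\cL^2}{w}.
\]
Also $C_{g_2}(h)=0$ for $|h|>X$, and $P^2\ll X/w$. The second expression in \eqref{eqn:seminorm} now gives
\begin{equation}
\label{eqn:g2}
\|g_2\|_\xi^2\ll EX\cL+E^2X\cL^2/w.
\end{equation}

For $g_3$, we use Rankin's trick with $\eta=1/\log w$. Since $p^\eta<3$ for $p\leq w$,
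\[
|g_3(n)|\leq P^{-\eta}\prod_{p\leq w}\Big(1+\frac{3|c_p(n)|}{p-1}\Big)\ll P^{-\eta}4^{\omega(n)}(\log w)^3.
\]
We have $\sum_{n\leq X}16^{\omega(n)}\ll X\cL^{15}$ and $\log w\leq\cL^{1/3}$. Hence
\begin{equation}
\label{eqn:g3}
\|g_3\|_\xi^2\leq E^2\|g_3\|_2^2\ll E^2X\cL^{17}\exp(-\tfrac45\cL^{2/3})\ll E^2X/w.
\end{equation}
As $X^{-1/200}\ll1/w$, the bounds \eqref{eqn:g1}, \eqref{eqn:g2}, and \eqref{eqn:g3} imply \eqref{eqn:goal}. \qed

\subsection{The model sum and the minor arcs}
\label{sec:farey}

Let $K(t)=\sum_{n\leq X}e(nt)$, so that $K(t)\ll\|t\|^{-1}$ and
\begin{equation}
\label{eqn:sharp}
S^\sharp(\alpha)=\sum_{r\leq P}\frac{\mu(r)}{\varphi(r)}\ \sumstar_{b'\bmod r}K(\alpha-b'/r).
\end{equation}

\begin{lemma}
\label{lem:farey}
Let $B>0$. The terms of \eqref{eqn:sharp} with $\|\alpha-b'/r\|\geq1/(Br)$ contribute $O((B+P)\cL^3)$.
\end{lemma}

\begin{proof}
The reduced fractions with $R\leq r<2R$ are at least $1/(4R^2)$ apart, and those under consideration are at least $1/(2BR)$ from $\alpha$. The sum of $\|\alpha-b'/r\|^{-1}$ over them is therefore $O(BR+R^2\cL)$. Multiply by $1/\varphi(r)\ll\cL/R$ and sum over the powers of two $R\leq P$.
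\end{proof}

Let $\alpha\notin\fM$. Lemma \ref{lem:farey} with $B=X/P$ applies to every term of \eqref{eqn:sharp}, so $S^\sharp(\alpha)\ll X^{3/5}\cL^3$. By Dirichlet's theorem, there is a reduced fraction $b/q$ with $q\leq X/P$ and $\|\alpha-b/q\|\leq P/(qX)$. Necessarily $q>P$, so \eqref{eqn:vinogradov} gives $S(\alpha)\ll X^{4/5}\cL^4$. This proves the first bound in Proposition \ref{prop:arcs}.

Now let $\alpha=b/q+t$, where $q\leq P$, $(b,q)=1$, and $|t|\leq P/(qX)$. Every other fraction in \eqref{eqn:sharp} satisfies
\[
\|\alpha-b'/r\|\geq\frac{1}{qr}-\frac{P}{qX}\geq\frac{1}{2Pr}.
\]
Lemma \ref{lem:farey} therefore gives $S^\sharp(\alpha)=\frac{\mu(q)}{\varphi(q)}K(t)+O(P\cL^3)$. The integral over $\fM$ of the square of this error is $O(X^{3/5}\cL^6)$. It remains to show that
\begin{equation}
\label{eqn:I}
\mathcal{I}:=\sum_{q\leq P}\ \sumstar_{b\bmod q}\int_{|t|\leq P/(qX)}\Big|S\Big(\frac bq+t\Big)-\frac{\mu(q)}{\varphi(q)}K(t)\Big|^2dt\ll X^{1-1/200}.
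\end{equation}

\subsection{The major arcs: The proof of Proposition \ref{prop:arcs}}
\label{sec:major}

For primitive $\chi$, put
\[
V(\chi,t)=\sum_{n\leq X}(\Lambda(n)\chi(n)-\delta_\chi)e(nt).
\]
If $\chi\bmod q$ is induced by the primitive character $\chi^\star\bmod r$, then its Gauss sum satisfies $|\tau(\chi)|^2\leq r$. For the principal character, it equals $\mu(q)$. Expanding $e(bn/q)$ in characters, we find that
\[
S\Big(\frac bq+t\Big)-\frac{\mu(q)}{\varphi(q)}K(t)=\frac{1}{\varphi(q)}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(b)\big(V(\chi^\star,t)+O(\cL^2)\big)+O(\cL^2),
\]
where the inner error does not depend on $b$. We take the mean square over $b$ by orthogonality, and use the bound $\sum_{q\leq P,\ r\mid q}r/\varphi(q)\ll\cL^2$. This gives
\begin{equation}
\label{eqn:IV}
\mathcal{I}\ll\cL^2\sum_{r\leq P}\ \sumstar_{\chi\bmod r}\int_{|t|\leq P/(rX)}|V(\chi,t)|^2dt+1.
\end{equation}

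Fix a power of two $R\leq P$, and put $T=P/R$ and $H=X/(2T)$. Let $\chi$ be primitive modulo $r$, where $R\leq r<2R$. For real $x$, let $y_1$ and $y_2$ be the points of $[2,X]$ nearest to $x$ and $x+H$, respectively. By \eqref{eqn:gallagher} and \eqref{eqn:explicit},
\begin{equation}
\label{eqn:Vzeros}
\int_{|t|\leq P/(rX)}|V(\chi,t)|^2dt\ll\frac{1}{H^2}\int_{-H}^X\Big|\sum_{|\gamma|\leq X}\int_{y_1}^{y_2}u^{\rho-1}du\Big|^2dx+\frac{X\cL^4}{H^2}.
\end{equation}
Divide the zeros in this sum into $O(\cL)$ blocks. The block $\cZ_0$ consists of those with $|\gamma|\leq T$, and for $j\geq1$ the block $\cZ_j$ consists of those with $2^{j-1}T<|\gamma|\leq2^jT$. We claim that
\begin{equation}
\label{eqn:block}
\frac{1}{H^2}\int_{-H}^X\Big|\sum_{\rho\in\cZ_j}\int_{y_1}^{y_2}u^{\rho-1}du\Big|^2dx\ll\frac{\cL^2}{2^j}\sum_{\rho\in\cZ_j}m(\rho).
\end{equation}
For $j=0$, the Cauchy--Schwarz inequality bounds the left side by $\int_2^X|\sum_{\rho\in\cZ_0}u^{\rho-1}|^2du$, and Lemma \ref{lem:meansquare} applies. For $j\geq1$, put $U=2^jT$ and $G(y)=\sum_{\rho\in\cZ_j}y^\rho/\rho$. The inner sum is $G(y_2)-G(y_1)$, so the left side is
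\[
\ll\frac{1}{H^2}\int_2^X|G(y)|^2dy+\frac1H\max_{2\leq y\leq X}|G(y)|^2.
\]
There are $O(U\cL)$ zeros in $\cZ_j$, and each has $|\rho|\geq U/2$. Lemma \ref{lem:meansquare} and the Cauchy--Schwarz inequality give, respectively,
\[
\int_2^X|G(y)|^2dy\ll\frac{X^2\cL^2}{U^2}\sum_{\rho\in\cZ_j}m(\rho),\qquad
|G(y)|^2\ll\frac{X\cL}{U}\sum_{\rho\in\cZ_j}m(\rho).
\]
Since $X/(HU)=2^{1-j}$, the claim follows.

We now sum \eqref{eqn:block} over $r$ and $\chi$, writing $U=2^jT$ for every $j\geq0$. Put
\[
\vartheta(\sigma)=\min\{1,\tfrac{12}{5}(1-\sigma)\}.
\]
The total number of zeros involved is $O(R^2U\cL)$. By part 2 of Lemma \ref{lem:dirichlet}, the number with $\beta\geq\sigma\geq\frac12$ is therefore $O_\varepsilon(X^\varepsilon(R^2U)^{\vartheta(\sigma)})$. By part 1, there are none with $\beta>7/8$. Since $\vartheta(\frac12)=1$, partial summation gives
\[
\frac{1}{2^j}\sum_{R\leq r<2R}\ \sumstar_{\chi\bmod r}\ \sum_{\rho\in\cZ_j}m(\rho)
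\ll_\varepsilon X^{2\varepsilon}\max_{1/2\leq\sigma\leq7/8}X^{2\sigma-1}\frac{(R^2U)^{\vartheta(\sigma)}}{2^j}.
\]
Because $\vartheta(\sigma)\leq1$ and $R^2T\leq P^2=X^{4/5}$, the expression being maximized is at most
\[
X^{2\sigma-1}(R^2T)^{\vartheta(\sigma)}\leq X^{1-2(1-\sigma)+\frac{48}{25}(1-\sigma)}=X^{1-\frac{2}{25}(1-\sigma)}\leq X^{1-1/100}.
\]
The last term of \eqref{eqn:Vzeros}, summed over $r$ and $\chi$, is $O(P^2\cL^4/X)$. Recombining the blocks and summing over $R$ costs a fixed power of $\cL$. Thus \eqref{eqn:IV} gives $\mathcal{I}\ll_\varepsilon X^{1-1/100+3\varepsilon}$. This proves \eqref{eqn:I} and the proposition. \qed

\section{Proof of Theorems \ref{thm:ST}, \ref{thm:GLd}, and \ref{thm:SW}}
\label{sec:applications}

\subsection{Reduction to a sifted sum}

For a function $F$ on the primes, put
\[
R_F(N)=\sum_{p+p'=N}F(p)\log p\log p',\qquad
M_F(N)=\frac{W}{\varphi(W)}\sum_{\substack{p<N\\ (N-p,W)=1}}F(p)\log p.
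\]

\begin{lemma}
\label{lem:reduction}
Suppose that $\sum_{p\leq X}|F(p)\log p|^2\ll X\cL^2$. Let $A\geq1$ and $w=\cL^{2A+6}$. Then
\[
|R_F(N)-M_F(N)|\leq X\cL^{-A}
\]
for all but $O_{F,A}(X^{3/5}\cL^{2A+10})$ positive integers $N\leq X$.
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Let $a(p)=F(p)\log p$ for primes $p\leq X$, and let $a$ vanish elsewhere. By the Cauchy--Schwarz inequality, the terms in which $n$ is a higher prime power contribute $O(X^{3/4}\cL^2)$ to $\sum_{n\leq X}\Lambda(n)a(N-n)$. Hence, for $N\leq X$,
\[
R_F(N)-M_F(N)=\sum_{n\leq X}(\Lambda(n)-\Lambda_w(n))a(N-n)+O(X^{3/4}\cL^2).
\]
If the asserted inequality fails for $E$ values of $N$, then Theorem \ref{thm:sieve} gives
\[
EX\cL^{-A}\ll E^{1/2}X^{13/10}\cL^5+EX\cL^{-A-1}.
\]
The last term can be absorbed on the left, and the lemma follows.
\end{proof}

In each application, we use the lemma for $N\in(X/2,X]$ as $X$ runs over the powers of two. We take $\cE$ to be the union of the resulting exceptional sets. Its counting function is again $O(X^{3/5}\cL^{2A+10})$.

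To remove the logarithmic weights, note that there are $O(N(\log N)^{-3})$ pairs with $p+p'=N$ and $\min\{p,p'\}\leq N(\log N)^{-3}$. For all other pairs, $\log p\log p'\sim(\log N)^2$. Thus, uniformly for $0\leq F\leq1$,
\begin{equation}
\label{eqn:unweight}
\sum_{p+p'=N}F(p)=(1+o(1))\frac{R_F(N)}{(\log N)^2}+O\Big(\frac{N}{(\log N)^3}\Big).
\end{equation}
We will also use that $\fS(N)\gg1$ for even $N$.

\subsection{Proof of Theorem \ref{thm:SW}}

Apply Lemma \ref{lem:reduction} with $F=\mathbf{1}_\cP$ and $A=1$, so that $w=\cL^8$. Let $N\in(X/2,X]$ be even. We sift the integers $N-p$ with $p\in\cP$ and $p<N$, each weighted by $\log p$. Take $Y=\delta N$, and let $\nu(\ell)=0$ if $\ell\mid N$ and $\nu(\ell)=1/(\ell-1)$ otherwise. Since $N$ is even, $\nu(\ell)\leq\frac12$.

If $(k,N)=1$, then \eqref{eqn:SW} gives $e_k\ll_BX\cL^{-B}$ for every $B$. If $(k,N)>1$, then at most one prime is congruent to $N$ modulo $k$, and $e_k\ll\cL$. For fixed $s$, we take $B=16s+2$ and apply \eqref{eqn:fundamental}. Since $W/\varphi(W)\ll\cL$, this gives
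\[
M_F(N)=(1+O(e^{-s}))\,\delta N\frac{W}{\varphi(W)}\prod_{\ell\leq w,\ \ell\nmid N}\Big(1-\frac{1}{\ell-1}\Big)+O_{\cP,s}\Big(\frac{X}{\cL}\Big).
\]
Moreover,
\[
\frac{W}{\varphi(W)}\prod_{\substack{\ell\leq w\\ \ell\nmid N}}\Big(1-\frac{1}{\ell-1}\Big)
=\prod_{\substack{\ell\leq w\\ \ell\mid N}}\Big(1+\frac{1}{\ell-1}\Big)\prod_{\substack{\ell\leq w\\ \ell\nmid N}}\Big(1-\frac{1}{(\ell-1)^2}\Big)
=\Big(1+O\Big(\frac{\cL}{w}\Big)\Big)\fS(N).
\]
As $s$ may be arbitrarily large, $M_F(N)=(\delta+o(1))\fS(N)N$. The theorem now follows from Lemma \ref{lem:reduction} and \eqref{eqn:unweight}. \qed

\subsection{Proof of Theorem \ref{thm:GLd}}

By \eqref{eqn:RS}, Lemma \ref{lem:reduction} applies to $F=\lambda_\pi$. It suffices to prove that $M_F(N)\ll X\cL^{-A}$ for every $N\in(X/2,X]$. Let $D=(N-1)^\kappa$, with $\kappa$ as in Lemma \ref{lem:level}, and let $\eta=1/\log w$. Rankin's trick gives
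\[
\mathbf{1}_{(n,W)=1}=\sum_{\substack{k\mid(n,W)\\ k\leq D}}\mu(k)+O(D^{-\eta}4^{\omega(n)}).
\]
Put $n=N-p$ and sum over $p$, applying the Cauchy--Schwarz inequality and \eqref{eqn:RS} to the error term. We obtain
\[
M_F(N)\ll\cL\sum_{k\leq D}\Big|\sum_{\substack{p\leq N-1\\ p\equiv N\ (\mathrm{mod}\ k)}}\lambda_\pi(p)\log p\Big|+D^{-\eta}X\cL^{10}.
\]
The first term is $O(X\cL^{-A})$ by Lemma \ref{lem:level}. So is the second, since $\eta\log D\gg\cL/\log\cL$. \qed

\subsection{The Sato--Tate law}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
For $m\geq0$, let $F_m(p)=U_m(\cos\theta_f(p))$, where
\[
U_m(\cos\theta)=\frac{\sin((m+1)\theta)}{\sin\theta}.
\]
The proof of Theorem \ref{thm:SW}, applied to the set of all primes, shows that $R_{F_0}(N)\sim\fS(N)N$ for even $N$ outside a set $\cE_0$ with $|\cE_0\cap[1,X]|\ll X^{3/5}\cL^{12}$.

Let $m\geq1$. By the theorem of Newton and Thorne \cite{NT}, there is a cuspidal automorphic representation $\mathrm{Sym}^mf$ of $\mathrm{GL}_{m+1}(\mathbb{A}_\Q)$, with unitary central character, whose Hecke eigenvalue is $F_m(p)$ at every prime not dividing the level of $f$. The other primes contribute $O_{f,m}(\log N)$ to our sums. Theorem \ref{thm:GLd} with $A=1$ therefore provides a set $\cE_m$ and a constant $C_m\geq1$ such that
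\[
|\cE_m\cap[1,X]|\leq C_mX^{3/5}\cL^{12}\quad(X\geq3),\qquad
R_{F_m}(N)\ll_{f,m}\frac{N}{\log N}\quad(N\notin\cE_m).
\]
Put $N_m=\exp(2^mC_m)$ and
\[
\cE_f=\cE_0\cup\bigcup_{m\geq1}\big(\cE_m\cap[N_m,\infty)\big).
\]
If $N_m\leq X$, then $C_m\leq2^{-m}\cL$. It follows that $|\cE_f\cap[1,X]|\ll X^{3/5}\cL^{13}$.

For large even $N\notin\cE_f$, let $\mu_N$ be the probability measure on $[0,\pi]$ that places mass $\log p\log p'/R_{F_0}(N)$ at $\theta_f(p)$ for each pair with $p+p'=N$. For every fixed $m\geq1$,
\[
\int U_m(\cos\theta)\,d\mu_N=\frac{R_{F_m}(N)}{R_{F_0}(N)}\longrightarrow0=\int U_m(\cos\theta)\,d\ST.
\]
The functions $U_m(\cos\theta)$ with $m\geq0$ span a dense subspace of $C[0,\pi]$, so $\mu_N$ converges weakly to $\ST$. Since $\ST$ has no atoms, $\mu_N(I)\to\ST(I)$ uniformly over intervals $I$. Finally, we remove the weights with \eqref{eqn:unweight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
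For part 1, let $N$ be a large even integer outside $\cE_{f_1}\cup\cE_{f_2}$. By Theorem \ref{thm:ST}, we have $r(N)>0$, and for $i=1,2$ the proportion of pairs $(p_1,p_2)$ with sum $N$ that satisfy $\theta_{f_i}(p_i)\in I_i$ is $\ST(I_i)+o(1)$. These proportions have sum greater than $1$, so some pair satisfies both conditions.

For part 2, the Sato--Tate law provides $\gg N^{3/5}(\log N)^{14}$ odd primes $p_2\leq N^{3/5}(\log N)^{15}$ with $\theta_{f_2}(p_2)\in I_2$. If $N$ is large, one of them has $N-p_2\notin\cE_{f_1}$, and we apply Theorem \ref{thm:ST} to $N-p_2$.
\end{proof}

\end{document}
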